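\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Lower Brin--Katok Local Entropy and Metric Mean Dimension via a Weighted Packing Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shi's theorem that lower Brin--Katok local entropy dominates Katok entropy at a comparable scale. For an ergodic measure $\mu$ of a continuous map of a compact metric space, we show that
\[
        h^K_\mu(2\epsilon,\delta)\leq \underline h^{BK}_\mu(\epsilon)
        \qquad(\epsilon>0,\ 0<\delta<1),
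\]
which also lowers the original constant from $6$ to $2$. The proof consists of one induction on the orbit length, dominated convergence and Markov's inequality. It needs no coding, no binomial estimate and no ergodic theorem. The variational principle for metric mean dimension in terms of lower Brin--Katok local entropy follows.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the results of Shi \cite{Shi26} on lower Brin--Katok local entropy. We work with a nonempty compact metric space $(\XX,d)$ and a continuous map $T:\XX\to\XX$, and we write $\EE_T(\XX)$ for its ergodic invariant Borel probability measures. The remaining notation is collected in Section~\ref{sec:notation}.

\subsection{Background}

Metric mean dimension measures how fast the topological entropy at scale $\epsilon$ grows in comparison with $\log(1/\epsilon)$. Lindenstrauss and Weiss \cite{LW00} defined it in their study of Gromov's mean dimension \cite{Gro99}. Lindenstrauss and Tsukamoto \cite{LT18} related it to invariant measures through rate-distortion functions, and Velozo and Velozo \cite{VV17} did so through the covering entropy of Katok \cite{Katok80}.

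Gutman and \'Spiewak \cite{GS21} asked whether the local entropy of Brin and Katok \cite{BK83} can play the same role. Shi \cite{Shi21} proved that the upper local entropy can, by comparing it with Katok entropy, and posed the corresponding problems for the lower local entropy. Yang, Chen and Zhou \cite{YCZ} obtained a formula with the lower local entropy in which the supremum runs over all Borel probability measures. The case of ergodic measures was settled in \cite{Shi26}.

\subsection{The problem}

The comparison for the upper local entropy is a volume argument. If $F$ is $(n,2\epsilon)$-separated, then the balls $B_n(x,\epsilon)$, $x\in F$, are disjoint, so
\begin{equation}\label{eq:volume}
        \sum_{x\in F}\mu(B_n(x,\epsilon))\leq1.
\end{equation}
This bounds $|F|$ when all the balls are large at the same time $n$. A bound on the lower local entropy makes them large only at times that vary with $x$.

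In \cite{Shi26} this obstacle is overcome by cutting typical orbits into good and bad blocks of variable length. The bad blocks are controlled by Birkhoff's theorem, and the possible cuttings are counted by Stirling's formula. We show that the volume argument itself can be kept, provided that the measures of the balls are replaced by suitable weights.

\subsection{Main results}

Since $h^K_\mu(6\epsilon,\delta)\leq h^K_\mu(2\epsilon,\delta)$, our first theorem contains \cite[Theorem 1]{Shi26}.

\begin{theorem}\label{thm:finite-scale}
If $\mu\in\EE_T(\XX)$, $\epsilon>0$ and $0<\delta<1$, then
\[
        h^K_\mu(2\epsilon,\delta)\leq\underline h^{BK}_\mu(\epsilon).
\]
\end{theorem}

The second is the variational principle \cite[Theorem 2]{Shi26}.

\begin{theorem}\label{thm:vp}
The upper and lower metric mean dimensions are given by
\begin{align*}
        \overline{\mdim}_M(\XX,d,T)
        &=\limsup_{\epsilon\downarrow0}\frac{\sup_{\mu\in\EE_T(\XX)}\underline h^{BK}_\mu(\epsilon)}{\log(1/\epsilon)},\\
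        \underline{\mdim}_M(\XX,d,T)
        &=\liminf_{\epsilon\downarrow0}\frac{\sup_{\mu\in\EE_T(\XX)}\underline h^{BK}_\mu(\epsilon)}{\log(1/\epsilon)}.
\end{align*}
\end{theorem}

\begin{proof}
Multiplying the scale by a constant does not affect any of these limits.

\textit{Upper bound.} Fatou's lemma and the elementary estimate \eqref{eq:integral} below give $\underline h^{BK}_\mu(\epsilon)\leq\underline S(\epsilon/2)\leq S(\epsilon/2)$ for all $\mu\in\EE_T(\XX)$. Thus each right-hand side is at most the corresponding left-hand side.

\textit{Lower bound.} As in \cite{Shi26}, we may use the Katok variational principle \cite[Theorem 4.2]{Shi21}. It states that, for fixed $\delta\in(0,1)$, the functions
\[
        \frac{S(r)}{\log(1/r)}
        \qquad\text{and}\qquad
        \frac{\sup_{\mu\in\EE_T(\XX)}h^K_\mu(r,\delta)}{\log(1/r)}
\]
have the same upper limit and the same lower limit as $r\downarrow0$. Theorem~\ref{thm:finite-scale} and $\underline S\leq S$ then give the opposite inequalities. The standing assumption in \cite{Shi21} is that $T$ is a homeomorphism. For an arbitrary continuous map, Proposition~\ref{prop:direct} gives these inequalities without appeal to \cite{Shi21}.
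\end{proof}

\subsection*{Idea of proof}

Let $a>\underline h^{BK}_\mu(\epsilon)$. The series $\sum_m e^{am}\mu(B_m(x,\epsilon))/(m(m+1))$ then diverges almost everywhere, wherever the good lengths of $x$ happen to lie. Its partial sums, truncated at $1$, therefore tend to $1$. Multiplying them along an orbit gives a weight $W_n$ which is $e^{-o(n)}$ on most of the space. An induction shows that $e^{-an}W_n(x)$ can take the place of $\mu(B_n(x,\epsilon))$ in \eqref{eq:volume}, and the volume argument finishes the proof.

The ingredients have precedents. Advancing along an orbit by lengths that depend on the current point is the idea of \cite{Shi26}, and in entropy theory it goes back at least to Ornstein and Weiss \cite{OW83}. Controlling concatenations by summable weights is familiar from Kraft's inequality and from Bowen's proof \cite{Bow73} that his dimension-like entropy of a compact system equals its topological entropy. The product defining $W_n$ has the same shape as the product of conditional probabilities in the proof of the Shannon--McMillan--Breiman theorem \cite{Bre57}. Our contribution is the choice of weights and the inequality of Claim~1.

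\subsection*{Organization}

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:finite-scale}. Section~\ref{sec:direct} is a supplement, whose only purpose is to free Theorem~\ref{thm:vp} from the citation of \cite{Shi21}.

\section{Notation and preliminaries}\label{sec:notation}

Put $d_n(x,y)=\max_{0\leq j<n}d(T^jx,T^jy)$ for $n\geq1$, put $d_0=0$, and let $B_n(x,r)$ be the open $d_n$-ball of radius $r$ about $x$. For $0\leq m\leq n$,
\begin{equation}\label{eq:split}
        d_n(x,y)=\max\{d_m(x,y),\,d_{n-m}(T^mx,T^my)\}.
\end{equation}
We call a set \emph{$(n,r)$-separated} if $d_n(x,y)\geq r$ for any two distinct points of it. Such sets are finite by compactness. If $F$ is a maximal $(n,r)$-separated subset of $Z$, then the balls $B_n(x,r)$, $x\in F$, cover $Z$.

\smallskip
\noindent\textit{Measure-theoretic entropies.}
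Let $\mu$ be a Borel probability measure. The function $x\mapsto\mu(B_n(x,r))$ is lower semicontinuous by Fatou's lemma, and hence Borel. Set
\[
        \underline h^{BK}_\mu(x,r)=\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,r)).
\]
When $\mu$ is invariant, this function does not increase along orbits, because $B_{n+1}(x,r)\subset T^{-1}B_n(Tx,r)$. When $\mu$ is ergodic, it therefore equals a constant $\underline h^{BK}_\mu(r)$ almost everywhere. The Katok entropy is
\[
        h^K_\mu(r,\delta)=\limsup_{n\to\infty}\frac1n\log N^\delta_\mu(n,r),
\]
where $N^\delta_\mu(n,r)$ is the smallest number of balls $B_n(x,r)$ that together have measure greater than $\delta$.

\smallskip
\noindent\textit{Topological quantities.}
Write $\Cov(n,r)$ for the smallest number of balls $B_n(x,r)$ covering $\XX$. Let $S(r)$ and $\underline S(r)$ be the upper and lower limits of $\frac1n\log\Cov(n,r)$ as $n\to\infty$. By definition,
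\[
        \overline{\mdim}_M(\XX,d,T)=\limsup_{r\downarrow0}\frac{S(r)}{\log(1/r)},
        \qquad
        \underline{\mdim}_M(\XX,d,T)=\liminf_{r\downarrow0}\frac{\underline S(r)}{\log(1/r)}.
\]

A minimal cover by $d_n$-balls of radius $\epsilon/2$ yields a Borel partition $\mathcal P$ with at most $\Cov(n,\epsilon/2)$ atoms, in which the atom containing $x$ lies in $B_n(x,\epsilon)$. Hence every Borel probability measure $\mu$ satisfies
\begin{equation}\label{eq:integral}
        \int-\log\mu(B_n(x,\epsilon))\,d\mu(x)
        \leq-\sum_{P\in\mathcal P}\mu(P)\log\mu(P)
        \leq\log\Cov(n,\epsilon/2).
\end{equation}

\section{Proof of Theorem~\ref{thm:finite-scale}}\label{sec:proof}

\subsection{Step 1. A weighted packing inequality}

Let $\mu$ be any Borel probability measure, and let $a,\epsilon>0$. Put $p_m=1/(m(m+1))$, so that $\sum_{m\geq1}p_m=1$. For $n\geq1$ define
\begin{align*}
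        w_n(x)&=\min\Bigl\{1,\ \sum_{m=1}^n p_me^{am}\mu(B_m(x,\epsilon))\Bigr\},\\
        W_n(x)&=w_n(x)\,w_{n-1}(Tx)\cdots w_1(T^{n-1}x),
\end{align*}
and set $W_0=1$.

\medskip
\noindent\textbf{Claim 1.} If $n\geq0$ and $F$ is $(n,2\epsilon)$-separated, then
\[
        \sum_{x\in F}W_n(x)\leq e^{an}.
\]

\noindent\textit{Proof of Claim 1.}
We use induction on $n$. For $n=0$, the set $F$ has at most one point. Let $n\geq1$. All the factors lie in $[0,1]$, so $W_{n-1}(Tx)\leq W_{n-m}(T^mx)$ for $1\leq m\leq n$. Consequently
\begin{equation}\label{eq:recursion}
        W_n(x)=w_n(x)W_{n-1}(Tx)
        \leq\sum_{m=1}^np_me^{am}\mu(B_m(x,\epsilon))\,W_{n-m}(T^mx).
\end{equation}

Fix $1\leq m\leq n$ and $y\in\XX$. Distinct points $x,x'\in F\cap B_m(y,\epsilon)$ satisfy $d_m(x,x')<2\epsilon$, so \eqref{eq:split} forces $d_{n-m}(T^mx,T^mx')\geq2\epsilon$. Thus $T^m$ maps $F\cap B_m(y,\epsilon)$ injectively onto an $(n-m,2\epsilon)$-separated set. By the induction hypothesis,
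\[
        \sum_{x\in F}\mu(B_m(x,\epsilon))\,W_{n-m}(T^mx)
        =\int\sum_{x\in F\cap B_m(y,\epsilon)}W_{n-m}(T^mx)\,d\mu(y)
        \leq e^{a(n-m)}.
\]
Summing \eqref{eq:recursion} over $F$ now gives $\sum_{x\in F}W_n(x)\leq\sum_{m=1}^np_me^{an}\leq e^{an}$.
\qed

\subsection{Step 2. The weights are subexponential on average}

Now let $\mu$ be ergodic and let $a>\underline h^{BK}_\mu(\epsilon)$. If this entropy is infinite, the theorem is trivial.

\medskip
\noindent\textbf{Claim 2.} We have $\frac1n\int-\log W_n\,d\mu\to0$ as $n\to\infty$.

\medskip
\noindent\textit{Proof of Claim 2.}
If $\underline h^{BK}_\mu(x,\epsilon)<a$, then $e^{am}\mu(B_m(x,\epsilon))$ grows exponentially along a subsequence. The terms $p_me^{am}\mu(B_m(x,\epsilon))$ are then unbounded, so $w_k(x)=1$ for all large $k$. This applies to almost every $x$. Moreover
\[
        0\leq-\log w_k(x)\leq-\log w_1(x)\leq\log2-\log\mu(B_1(x,\epsilon)),
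\]
and the last function is integrable by \eqref{eq:integral}. Dominated convergence gives $\int-\log w_k\,d\mu\to0$. Since $\mu$ is invariant,
\[
        \frac1n\int-\log W_n\,d\mu=\frac1n\sum_{k=1}^n\int-\log w_k\,d\mu,
\]
and these Ces\`aro means also tend to $0$.
\qed

\subsection{Step 3. Covering a set of large measure}

Let $\eta>0$ and $Z_n=\{x\in\XX:W_n(x)\geq e^{-\eta n}\}$. Apply Claim~1 to a maximal $(n,2\epsilon)$-separated subset of $Z_n$. It shows that
\begin{equation}\label{eq:cover}
        Z_n\text{ is covered by at most }e^{(a+\eta)n}\text{ balls }B_n(x,2\epsilon).
\end{equation}
By Markov's inequality and Claim~2,
\[
        \mu(\XX\setminus Z_n)\leq\frac1{\eta n}\int-\log W_n\,d\mu\longrightarrow0.
\]
Hence $N^\delta_\mu(n,2\epsilon)\leq e^{(a+\eta)n}$ for all large $n$, and so $h^K_\mu(2\epsilon,\delta)\leq a+\eta$. Letting $\eta\downarrow0$ and $a\downarrow\underline h^{BK}_\mu(\epsilon)$ completes the proof of Theorem~\ref{thm:finite-scale}.
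\qed

\medskip
Ergodicity served only to make $\underline h^{BK}_\mu(x,\epsilon)$ constant. For any invariant $\mu$, the same proof bounds $h^K_\mu(2\epsilon,\delta)$ by the essential supremum of this function.

\section{A direct proof of the lower bound in Theorem~\ref{thm:vp}}\label{sec:direct}

The Katok variational principle of \cite{Shi21} rests on the local variational principle for open covers \cite{GW06} and on Shapira's theorems \cite{Sha07}. Claim~1 allows us to replace these by Birkhoff's theorem and the ergodic decomposition, for any continuous $T$. The other two devices below are standard: a countable mixture, as in universal coding, and the Krylov--Bogolyubov argument.

\begin{proposition}\label{prop:direct}
For every $\epsilon>0$,
\[
        S(4\epsilon)\leq\sup_{\mu\in\EE_T(\XX)}\underline h^{BK}_\mu(\epsilon).
\]
\end{proposition}

Fix $a$ larger than the supremum, a number $\eta>0$, and a Borel probability measure $\lambda$ of full support. We shall form the weights of Section~\ref{sec:proof} from various triples $(\rho,b,r)$ in place of $(\mu,a,\epsilon)$, always with $\rho$ a probability measure of full support. Statement \eqref{eq:cover} holds for each triple, since it uses only Claim~1.

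The function $\rho(B_1(\cdot,r))$ is positive and lower semicontinuous on a compact space, so it is bounded away from $0$. The functions $f_k=-\log w_k\geq0$ are therefore bounded and upper semicontinuous. They decrease in $k$, so for all $n,L\geq1$,
\begin{equation}\label{eq:birkhoff}
        -\log W_n\leq\sum_{j=0}^{n-1}f_L\circ T^j+L\sup f_1.
\end{equation}
As in Claim~2, dominated convergence shows that for any Borel probability measure $\mu$,
\begin{equation}\label{eq:vanish}
        \underline h^{BK}_\rho(x,r)<b\ \text{ for $\mu$-a.e.\ }x
        \quad\Longrightarrow\quad
        \lim_{L\to\infty}\int f_L\,d\mu=0.
\end{equation}

\subsection{Step 1. Countably many weights suffice}

For $\mu\in\EE_T(\XX)$, take the triple $(\frac12(\mu+\lambda),a,\epsilon)$. By \eqref{eq:vanish} there is an $L$ such that the set $\{\nu\in\EE_T(\XX):\int f_L\,d\nu<\eta\}$ contains $\mu$. This set is weak$^*$ open in $\EE_T(\XX)$, because $f_L$ is bounded and upper semicontinuous. As $\EE_T(\XX)$ is separable and metrizable, countably many such sets cover it. Let $Z_{i,n}$ be the set $Z_n$ belonging to the $i$th of the corresponding triples, and let
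\[
        G=\{x\in\XX:\text{for some $i$, the point $x$ lies in $Z_{i,n}$ for all large $n$}\}.
\]
By Birkhoff's theorem and \eqref{eq:birkhoff}, the Borel set $G$ has full measure for every ergodic measure. By the ergodic decomposition, it has full measure for every invariant measure.

\subsection{Step 2. A single reference measure}

Cover $Z_{i,n}$ as in \eqref{eq:cover}, and let $c_{i,n}$ be the counting measure on the set of centres. The measure
\[
        \lambda+\sum_{i,n\geq1}p_ip_ne^{-(a+\eta)n}c_{i,n}
\]
has total mass between $1$ and $2$. Let $\sigma$ be its normalization. If $x\in Z_{i,n}$, then $B_n(x,2\epsilon)$ contains one of the centres, so $\sigma(B_n(x,2\epsilon))\geq\frac12p_ip_ne^{-(a+\eta)n}$. It follows that $\underline h^{BK}_\sigma(x,2\epsilon)\leq a+\eta$ for every $x\in G$.

\subsection{Step 3. Covering the whole space}

Finally, form $f_L$, $W_n$ and $Z_n$ from the triple $(\sigma,a+2\eta,2\epsilon)$. Suppose that there are points $x_n\notin Z_n$ for infinitely many $n$. Along a subsequence, the empirical measures of the segments $x_n,Tx_n,\dots,T^{n-1}x_n$ converge to an invariant measure $\mu$. By \eqref{eq:birkhoff} and upper semicontinuity, $\int f_L\,d\mu\geq\eta$ for every $L$. Since $\mu(G)=1$, this contradicts Step~2 and \eqref{eq:vanish}.

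Thus $Z_n=\XX$ for all large $n$, and \eqref{eq:cover} gives $S(4\epsilon)\leq a+3\eta$. The choice of $a$ and $\eta$ was arbitrary, so Proposition~\ref{prop:direct} follows.
\qed

\begin{thebibliography}{99}

\bibitem{Bow73}
R.~Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{Bre57}
L.~Breiman, \emph{The individual ergodic theorem of information theory}, Ann. Math. Statist. \textbf{28} (1957), 809--811.

\bibitem{BK83}
M.~Brin and A.~Katok, \emph{On local entropy}, in: Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{GW06}
E.~Glasner and B.~Weiss, \emph{On the interplay between measurable and topological dynamics}, in: Handbook of Dynamical Systems, Vol.~1B, Elsevier, 2006, 597--648.

\bibitem{Gro99}
M.~Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

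\bibitem{GS21}
Y.~Gutman and A.~\'Spiewak, \emph{Around the variational principle for metric mean dimension}, Studia Math. \textbf{261} (2021), 345--360.

\bibitem{Katok80}
A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{LT18}
E.~Lindenstrauss and M.~Tsukamoto, \emph{From rate distortion theory to metric mean dimension: variational principle}, IEEE Trans. Inform. Theory \textbf{64} (2018), 3590--3609.

\bibitem{LW00}
E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem{OW83}
D.~Ornstein and B.~Weiss, \emph{The Shannon--McMillan--Breiman theorem for a class of amenable groups}, Israel J. Math. \textbf{44} (1983), 53--60.

\bibitem{Sha07}
U.~Shapira, \emph{Measure theoretical entropy of covers}, Israel J. Math. \textbf{158} (2007), 225--247.

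\bibitem{Shi21}
R.~Shi, \emph{On variational principles for metric mean dimension}, IEEE Trans. Inform. Theory \textbf{68} (2022), 4282--4288. Numbering follows arXiv:2101.02610.

\bibitem{Shi26}
R.~Shi, \emph{A variational principle for metric mean dimension via lower Brin--Katok local entropy}, arXiv:2605.31407.

\bibitem{VV17}
A.~Velozo and R.~Velozo, \emph{Rate distortion theory, metric mean dimension and measure theoretic entropy}, arXiv:1707.05762.

\bibitem{YCZ}
R.~Yang, E.~Chen and X.~Zhou, \emph{Measure-theoretic metric mean dimension}, arXiv:2203.12251.

\end{thebibliography}

\end{document}
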